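\documentclass{amsart}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\H}{{\mathbb H}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{th1}{Classification Theorem}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Non-geometric 3-manifold groups]
{A short proof of the quasi-isometric classification of non-geometric
3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the Behrstock--Neumann classification of
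  good non-geometric $3$--manifolds by minimal H-graphs. The minimal
  graph is obtained as the quotient by the largest bisimulation, and
  Seifert fibered pieces are handled by passing boundary circles along
  a tree. We also correct the statement in one case: if a Seifert
  fibered piece meets the boundary, the quasi-isometric and bilipschitz
  classifications can differ. We prove both.
\end{abstract}
\maketitle

\section{Introduction}

Behrstock and Neumann classified graph-manifold groups up to
quasi-isometry in \cite{BN1}, and went on to manifolds with hyperbolic
pieces in \cite{BN2}. We give a simpler proof of the main theorem of
the second paper. Throughout, $M$ and $M'$ are compact, connected,
oriented, irreducible, non-geometric $3$--manifolds with empty or toral
boundary. The geometric decomposition cuts $M$ along tori and Klein
bottles into hyperbolic pieces and Seifert fibered pieces with
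hyperbolic base. Following \cite{BN2}, we call $M$ \emph{good} if each
component of the complement of the Seifert pieces contains a
non-arithmetic piece; graph-manifolds are allowed. A Seifert piece is
\emph{black} if it meets $\partial M$ and \emph{white} otherwise.

The classifying objects are the minimal \emph{H-graphs} of \cite{BN2},
finite labelled graphs which we define in Section \ref{sec:graphs}.

\begin{th1}
  A good manifold $M$ has associated minimal H-graphs $\Omega(M)$ and
  $\Omega^*(M)$, which are equal if $M$ has no black piece. For good
  manifolds $M$ and $M'$:
  \begin{enumerate}
  \item the universal covers $\wt M$ and $\wt M'$ are bilipschitz
    homeomorphic if and only if $\Omega(M)\cong\Omega(M')$ for some
    orientation of $M'$;
  \item $\pi_1(M)$ and $\pi_1(M')$ are quasi-isometric if and only if
    $\Omega^*(M)\cong\Omega^*(M')$ for some orientation of $M'$.
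  \end{enumerate}
\end{th1}

Without black pieces, for instance when the manifolds are closed or
have only hyperbolic pieces, this is the theorem as stated in
\cite{BN2}. That paper asserts that one graph decides both questions
even when there are black pieces. No invariant can do so: Example
\ref{ex} gives good manifolds with isomorphic groups whose universal
covers are not bilipschitz homeomorphic. This is the only reason for
the second graph, and for Section \ref{sec:black}. We do not discuss
the complementary results of \cite{BN2} on realization and
commensurability.

We use the same three rigidity theorems as the original proof, and no
result of \cite{BN1} or \cite{BN2}.
\begin{itemize}
\item[(KL)] (Kapovich--Leeb \cite{KL1}.) A quasi-isometry
  $\wt M\to\wt M'$ takes each piece $P$ to within uniformly bounded
  Hausdorff distance of a piece $P'$ of the same kind, hyperbolic or
  Seifert, and $P\mapsto P'$ is an isomorphism of the dual trees.
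\item[(S)] (Schwartz \cite{Sch}.) A quasi-isometry between the neutered
  spaces (complements of invariant families of disjoint horoballs) of
  two non-cocompact lattices in $\operatorname{Isom}(\H^3)$ is at
  bounded distance from an isometry of $\H^3$. This isometry conjugates
  the first lattice to one commensurable with the second.
\item[(M)] (Margulis \cite{Mar}.) A non-arithmetic lattice in
  $\operatorname{Isom}(\H^3)$ has discrete commensurator.
\end{itemize}

There are two simplifications. First, we write all the edge labels of
an H-graph as one relation between vectors. The minimal graph is then
the quotient by the largest bisimulation, and a quasi-isometry gives a
bisimulation directly. We need neither the group of straightened
quasi-isometries nor the model spaces from which \cite{BN2} obtains the
minimal graph.

Second, we avoid the theorem on colored fattened trees
\cite[Theorem 1.3]{BN1}, which is the technical basis for the treatment
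of Seifert pieces in \cite{BN2}. Its proof adjusts densities and colors
along infinitely many boundary lines in succession. We work instead in
an intermediate cover whose boundary components are \emph{compact}.
There one only has to equalize numbers of boundary circles, which takes
a paragraph (Lemma \ref{le:surface}). The resulting map has prescribed
derivative on every boundary plane. So all pieces can be assembled by
one induction, in which the constants are uniform because only finitely
many maps are used.

From \cite{BN2} we keep the invariant itself, the use of horoballs to
spread discreteness to arithmetic pieces, and the assembly with bounded
shear. The closest later work is that of Cashen and Martin \cite{CM},
who treat splittings over two-ended groups by refining decorations of a
tree, and who build on \cite{BN1} for their flexible vertices. Largest
bisimulations come from Park and Milner (see \cite{Mil}). The exchange
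in Lemma \ref{le:surface} is a Ponzi scheme in the sense of Block and
Weinberger \cite{BW}; compare the bilipschitz maps of Papasoglu
\cite{Pap} and Whyte \cite{Why}. That relative Euler numbers can be
changed by bilipschitz maps goes back to Kapovich and Leeb \cite{KL2}.

\section{H-graphs}\label{sec:graphs}

A \emph{hyperbolic vertex} $v$ is labelled by an oriented copy of $\H^3$
and a non-cocompact lattice $G_v$ of orientation preserving isometries,
that is, by an oriented cusped orbifold. For a parabolic fixed point
$p$, let $V_p\cong\Q^2$ be the group of horospherical translations at
$p$ having a positive power in $G_v$. We orient it by viewing a
horosphere as the boundary of the complement of its horoball. The
\emph{vectors} at $v$ are the non-zero elements of the planes $V_p$.
The group $G_v$ acts on them by conjugation, and the stabilizer of $p$
acts on $V_p$ through a finite group of rotations.

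A \emph{Seifert vertex} $v$ is labelled by a color, black or white, and
a group $G_v=\{1\}$ or $\{\pm1\}$. Its \emph{vectors} are the non-zero
rational numbers. At either kind of vertex, the \emph{class} $[x]$ of a
vector is its $G_v$--orbit.

\begin{definition}[H-graph]\label{def:H}
  An \emph{H-graph} is a finite set of such vertices with a symmetric
  relation, being \emph{neighbors}, on the set of all classes. Two
  vertices are joined if they have neighboring classes. We require:
  \begin{enumerate}
  \item Each plane $V_p$ is of one of three kinds.
    \begin{enumerate}
    \item No class of a vector in $V_p$ has a neighbor.
    \item For some orientation reversing linear isomorphism
      $\ell\colon V_p\to V_q$, each $[x]$ has the unique neighbor
      $[\ell x]$.
    \item For some vector $s\in V_p$ and Seifert vertex $w$, each
      $[ts]$ has as unique neighbor the class $[t]$ at $w$. Classes of
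      vectors in $V_p\setminus\Q s$ have no neighbor.
    \end{enumerate}
  \item Whether classes $[t]$, $[u]$ at two given Seifert vertices are
    neighbors depends only on the sign of $tu$.
  \item The graph is connected, and each component of the subgraph of
    hyperbolic vertices has a vertex whose lattice is non-arithmetic.
  \end{enumerate}
\end{definition}

These are the data of \cite{BN2} in different notation. There (1b) is
an edge labelled $\ell$, (1c) is an edge with slope $s$, and (2) gives
the signed edges between Seifert vertices. The groups $\{1\}$ and
$\{\pm1\}$ are the types ``o'' and ``n'', and the moves on slopes and
signs are changes of coordinate in $\Q$. The conditions on rotation
groups of cusps say that our relation is well defined on classes. We do
not record repeated edges of the same sign, which cannot occur in a
minimal graph.

We next describe the H-graph of a good manifold $M$. Give the cutting
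surfaces and boundary tori flat structures, and thicken each cutting
surface to an interval bundle. Then $\wt M$ is a tree of \emph{pieces}
joined by \emph{slabs} $\R^2\times[0,1]$. A boundary plane $E$ of a
piece is a \emph{flat}, oriented as boundary of that piece. It is a
\emph{wall} if it is an end of a slab, and \emph{free} otherwise. Let
$V_E\cong\Q^2$ be the rational span of the deck translations of $E$.
The two ends of a slab share the same $V_E$, with opposite
orientations. Homotopic diffeomorphisms of a torus are isotopic. So
when we identify a compact quotient of a piece with a neutered
hyperbolic manifold or with a product $S\times S^1$, we may and do
assume that the identification is affine on the boundary.

A hyperbolic piece of $\wt M$ has vectors as above. The vectors of a
Seifert piece are the non-zero rational multiples of the fiber; they
lie in $V_E$ for each of its flats $E$. Let $x,y\in V_E$ be vectors of
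the two pieces abutting a slab. If one of the pieces is hyperbolic,
call $x$ and $y$ neighbors when $x=y$. If both are Seifert, their
fibers are independent, by minimality of the decomposition. We then
call $x$ and $y$ neighbors when $(x,y)$ is a positive basis for the
flat on the side of $x$. This relation is symmetric. Dividing by
$\pi_1(M)$ gives an H-graph $\Gamma(M)$, with one vertex for each piece
of $M$, whose classes are the $\pi_1(M)$--orbits of vectors.

An \emph{arrow} between hyperbolic vertices $v$ and $w$ is an
orientation preserving isometry that conjugates $G_v$ to a group
commensurable with $G_w$. Between Seifert vertices of the same color,
an arrow is multiplication by any $\lambda\in\Q^*$ if both are joined
to hyperbolic vertices, and by $\pm1$ if neither is. Each arrow induces
a bijection of vectors.

\begin{definition}[Morphism]
  A \emph{morphism} $\phi\colon\Gamma\to\Gamma'$ assigns to each vertex
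  $v$ an arrow $v\to\phi(v)$ conjugating $G_v$ into $G_{\phi(v)}$. The
  induced map of classes must take the neighbors of each class
  \emph{onto} the neighbors of its image. It is an \emph{isomorphism}
  if it is bijective on vertices and on the groups $G_v$. We call
  $\Gamma$ \emph{minimal} if all morphisms out of it are isomorphisms.
\end{definition}

The condition on neighbors replaces the list of conditions on morphisms
in \cite{BN2}. Remark \ref{re:same} compares the resulting invariant
with theirs.

\begin{definition}[Bisimulation]
  Let $B$ be a non-empty set of arrows from vertices of $\Gamma$ to
  vertices of $\Gamma'$, closed under composition with the vertex
  groups on either side. Call the classes $[x]$ and $[gx]$
  \emph{related} when $g\in B$. Then $B$ is a \emph{bisimulation} if,
  for any two related classes, every neighbor of either is related to a
  neighbor of the other.
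\end{definition}

By connectedness, a bisimulation involves every vertex of both graphs.
Inverses, composites and unions of bisimulations are bisimulations, and
the arrows of a morphism generate one.

\begin{theorem}\label{th:minimal}
  Every H-graph $\Gamma$ has a morphism to a minimal H-graph
  $\Omega(\Gamma)$. If there is a bisimulation from $\Gamma$ to
  $\Gamma'$, then $\Omega(\Gamma)\cong\Omega(\Gamma')$. In particular,
  $\Omega(\Gamma)$ is the only minimal graph linked to $\Gamma$ by a
  chain of morphisms.
\end{theorem}

\begin{proof}
  Let $\G$ be the union of all bisimulations from $\Gamma$ to itself.
  It is a bisimulation and a groupoid. Let $H_v\supset G_v$ be its
  group at $v$.

  We first show that $H_v$ is discrete when $v$ is hyperbolic. For a
  parabolic point $p$, let $F_p$ be the group of similarities of $V_p$
  induced by the stabilizer of $p$ in $H_v$. It acts freely on
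  $V_p\setminus0$, and its orbits are the intersections of
  $\G$--orbits with $V_p$. If $H_v$ is discrete then $F_p$ is finite.
  Conversely, if $F_p$ is finite, the stabilizer of $p$ preserves a
  horoball at $p$. The $H_v$--orbit of this horoball has at most one
  member at each parabolic point. It is thus a finite union of
  $G_v$--orbits, and so is locally finite. An element of $H_v$ close to
  the identity must preserve three given members and is therefore
  trivial. So $H_v$ is discrete. In case (1b) of Definition
  \ref{def:H}, two vectors of $V_p$ lie in one $\G$--orbit exactly when
  their images under $\ell$ do, since neighbors are unique. Hence
  $|F_p|=|F_q|$. Discreteness, which holds at non-arithmetic vertices
  by (M), therefore spreads to all hyperbolic vertices.

  Next, $H_w\subset\{\pm1\}$ when $w$ is a Seifert vertex. This needs
  proof only if $w$ occurs in (1c), with slope $s\in V_p$ say. If
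  $\lambda\in H_w$, then $[\lambda^n]$ is related to $[1]$ for all $n$.
  So $[\lambda^ns]$ is related to one of the finitely many hyperbolic
  neighbors of $[1]$. Each $\G$--orbit meets $V_p$ in a finite set, so
  $\lambda=\pm1$.

  To define $\Omega(\Gamma)$, take one vertex $v$ from each $\G$--orbit
  and replace $G_v$ by $H_v$. The classes are now the $\G$--orbits of
  vectors of $\Gamma$; call two of them neighbors if they contain
  neighboring classes of $\Gamma$. Since $\G$ is a bisimulation, the
  quotient map takes the neighbors of each class onto those of its
  image. So Definition \ref{def:H} is inherited, and
  $\Gamma\to\Omega(\Gamma)$ is a morphism.

  Let $\phi$ be a morphism out of $\Omega(\Gamma)$, and let $B$ be the
  bisimulation generated by its composite with
  $\Gamma\to\Omega(\Gamma)$. Then $B^{-1}B\subset\G$, so $\phi$
  identifies no vertices and enlarges no group. Thus $\Omega(\Gamma)$
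  is minimal. Finally, a bisimulation $B$ from $\Gamma$ to $\Gamma'$
  satisfies $B\G B^{-1}\subset\G'$ and $B^{-1}\G'B\subset\G$. It
  therefore matches the orbits of vertices and conjugates their groups.
  It respects neighbors, so it induces
  $\Omega(\Gamma)\cong\Omega(\Gamma')$.
\end{proof}

We put $\Omega(M):=\Omega(\Gamma(M))$.

\section{Seifert fibered pieces}\label{sec:seifert}

By a \emph{hole} of an oriented surface we mean a boundary circle with
a positive parametrization by $S^1\subset\C$.

\begin{lemma}\label{le:surface}
  Let $S$ and $S'$ be compact connected oriented riemannian surfaces of
  genus at least $2$ with labelled holes, the same labels occurring in
  both. They have connected covers $\wh S$ and $\wh S'$, trivial over
  the holes, with a bilipschitz homeomorphism $\wh S\to\wh S'$ that
  preserves labels and parametrizations of holes. It can be chosen to
  take any given hole to any given hole with the same label.
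\end{lemma}

\begin{proof}
  After taking finite cyclic covers, trivial over the holes, both
  surfaces have the same genus $g$. Cut $S$ along $g$ parametrized
  curves to get a connected planar surface. Copies of it, glued in the
  pattern of the $2g$--valent tree, form the cover $\wh S$. Call the
  copies \emph{tiles} and the curves between them \emph{cuffs}. Form
  $\wh S'$ likewise. The \emph{shape} of a tile is its isometry type
  together with the parametrizations and labels of its boundary curves.

  Fix a label $c$. We retile $\wh S$ so that every tile gains exactly
  one hole labelled $c$. Choose a root of the tree. A tile can give a
  hole to its parent: cut off a pair of pants containing the hole and
  the cuff between the two tiles, and add it to the parent. The cutting
  curve is the new cuff. Let the root take a hole labelled $c$ from one
  child. Working outwards, let a tile take one from each of two
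  children if it has given one away, and from one child otherwise. The
  new tiles are planar and the tree is unchanged. There are still only
  finitely many shapes, provided the parametrized cutting curve is
  chosen in the same way for each shape and cuff.

  After finitely many such retilings of $\wh S$ and $\wh S'$, all tiles
  of both have the same number of holes of each label. Identify the two
  trees so that the tiles containing the given holes correspond. Any
  bijection between the boundary curves of two compact connected
  oriented planar surfaces is realized by an orientation preserving
  diffeomorphism which is $z\mapsto z^{\pm1}$ on each curve, the sign
  being dictated by the orientations. Map tiles to tiles in this way,
  respecting labels, the tree, and the given holes. The maps agree on
  cuffs. Finitely many of them suffice, so their union is bilipschitz.
\end{proof}

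A \emph{marking} of a Seifert piece $P$ of $\wt M$ consists of a vector
$f$ of $P$ and, for each flat $E$, a label and an $h_E\in V_E$ such
that $(f,h_E)$ is a positive basis. We require invariance under a
finite index subgroup of the stabilizer of $P$.

\begin{proposition}\label{prop:seifert}
  Let $P$ and $P'$ be marked Seifert pieces in which the same labels
  occur. There is a bilipschitz homeomorphism $P\to P'$ taking each
  flat $E$ to a flat $E'$ with the same label, by an affine map whose
  derivative sends $(f,h_E)$ to $(f',h_{E'})$. One pair $E,E'$ with
  equal labels can be prescribed.
\end{proposition}

\begin{proof}
  We perform each step for both pieces. We are free to multiply $f$ and
  $f'$ by a common positive integer, and likewise all the $h_E$ and
  $h_{E'}$.

  The marking descends to a compact quotient $S_0\times S^1$ of $P$
  with $S_0$ oriented of genus at least $2$. After multiplying, and
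  unwrapping the circle factor, we may assume that $f$ is the class of
  the fiber and that each $h_E$ is integral. So $h_E=m_Eb_E+k_Ef$,
  where $b_E$ is the corresponding boundary circle of $S_0$. With the
  appropriate orientation of $S_0$, all $m_E$ are positive. Cap each
  $b_E$ by a disc with a cone point of order $m_E$. The resulting
  hyperbolic orbifold is finitely covered by a surface, so $S_0$ has a
  finite cover $S_1$ in which every circle over $b_E$ has degree $m_E$.
  On each boundary torus of $Q=S_1\times S^1$ the marking now has the
  form $h=b+kf$, with $b$ the boundary circle and $k\in\Z$.

  Remove some discs from $S_1$ to get a surface $S$. Give the new holes
  two new labels $+$ and $-$, and the numbers $k=1$ and $k=-1$
  respectively. We can arrange that both labels occur and that the
  numbers $k$ of all holes of $S$ sum to zero. There is then a smooth
  map $u\colon S\to S^1$ equal to $z\mapsto z^k$ on each hole. Change
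  coordinates on $S\times S^1$ by $(x,t)\mapsto(x,u(x)^{-1}t)$. Now $h$
  is horizontal on each boundary torus of $Q$. Moreover, $Q$ is
  recovered from $S\times S^1$ by attaching solid tori along maps that
  depend only on the label $\pm$.

  Apply Lemma \ref{le:surface} to $S$ and $S'$, and take the product
  with the identity of $S^1$. This map extends by the identity over the
  lifted solid tori. We get a bilipschitz homeomorphism between covers
  of $Q$ and $Q'$ with the required form on the boundary, and we can
  make it match the tori covered by the prescribed flats. A suitable
  lift to $P$ is the desired map.
\end{proof}

\section{Minimal H-graphs classify}\label{sec:classify}

\begin{proposition}\label{prop:build}
  If $\Gamma(M)$ and $\Gamma(M')$ have morphisms to the same H-graph
  $\Omega$, there is an orientation preserving bilipschitz
  homeomorphism $\wt M\to\wt M'$.
\end{proposition}

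\begin{proof}
  Each vector of a piece of $\wt M$ or $\wt M'$ has an \emph{image},
  which is a class of $\Omega$. Let $E$ and $E'$ be walls of either
  space. Call a linear isomorphism $a\colon V_E\to V_{E'}$
  \emph{admissible} if it preserves orientation and, on each side of
  the slab, takes vectors to vectors with the same image. Admissible
  maps form a groupoid containing the maps induced by deck
  transformations. There are only finitely many from $V_E$ to $V_{E'}$,
  since the vectors of the two sides span $V_E$ and only finitely many
  vectors in $V_{E'}$ share an image.

  \begin{claim}
    If pieces $P\subset\wt M$ and $P'\subset\wt M'$ lie over the same
    vertex $v$ of $\Omega$, some bilipschitz homeomorphism $P\to P'$
    matches their walls by affine maps with admissible derivatives. Any
    admissible $a\colon V_E\to V_{E'}$ between walls of $P$ and $P'$ can
    be prescribed as one of these derivatives.
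  \end{claim}

  Suppose $v$ is hyperbolic. Using the morphisms, identify both pieces
  with one neutered space for $G_v$. Every $g\in G_v$ then gives a map
  $P\to P'$ that preserves images of vectors. A vector of $P$ or $P'$
  has at most one neighbor, and its image determines whether this
  neighbor exists and what its image is. So $g$ matches walls with
  walls, admissibly. A given admissible $a$ agrees on each vector with
  one of the finitely many linear maps $V_E\to V_{E'}$ induced by $G_v$.
  As $\Q^2$ is not a finite union of lines, $a$ is one of these maps.

  Suppose $v$ is a Seifert vertex. Choose vectors $f$ of $P$ and $f'$
  of $P'$ with the same image, taking $f'=af$ if $a$ is given. Give two
  walls of $P\sqcup P'$ the same label if some admissible map between
  them respects these chosen vectors. Such a map is unique, because an
  orientation preserving linear map of the plane that has finite order
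  and fixes a non-zero vector is the identity. Complete the chosen
  vector to a positive basis on one wall of each label, and transport
  the basis to the other walls by these maps. Give the free flats one
  further label and any equivariant choice of $h_E$. This marks $P$ and
  $P'$, invariantly under the deck transformations fixing $f$ and $f'$.

  The same labels occur in both. For free flats this holds because $P$
  and $P'$ have the same color. Given a wall $D$ of $P$, let $y$ be a
  neighbor of $f$ across $D$. By the definition of morphism, $f'$ has a
  neighbor $y'$ with the same image, across some wall $D'$. If this
  image is at a Seifert vertex, then $(f,y)\mapsto(f',y')$ is
  admissible. If it is at a hyperbolic vertex $w$, an element of $G_w$
  taking $y$ to $y'$ gives an admissible map with $f\mapsto f'$. So $D$
  and $D'$ have the same label, and the argument is symmetric in $P$
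  and $P'$. Proposition \ref{prop:seifert} now proves the Claim.

  Up to deck transformations there are finitely many triples
  $(E,E',a)$ with $a$ admissible. Fix a homeomorphism as in the Claim
  for each. Start with one of them and work outwards in the tree.
  Suppose the map has been defined on a piece, and is the affine map
  $A_0$ on the near end of an adjacent slab. On the next piece, use the
  homeomorphism fixed for the derivative of $A_0$. Its restriction
  $A_1$ to the far end of the slab differs from $A_0$ by a translation.
  Composing this homeomorphism with a deck translation of the image
  wall makes the difference uniformly bounded. Map the slab by
  $$(x,t)\mapsto\bigl((1-t)A_0x+tA_1x,\;t\bigr).$$
  Walls are matched bijectively at each step, so we obtain a
  homeomorphism $\wt M\to\wt M'$. It is uniformly bilipschitz on pieces
  and slabs, hence bilipschitz. It preserves orientation because
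  admissible maps do.
\end{proof}

For the converse, let $F\colon\wt M\to\wt M'$ be a quasi-isometry. A
slab is the coarse intersection of its two pieces, so by (KL), $F$
takes each wall $E$ of a piece $P$ uniformly close to a wall $E'$ of
$P'$. By cocompactness, pieces and walls are uniformly properly
embedded and uniformly contractible. Hence $F$ induces quasi-isometries
$P\to P'$ and $F_E\colon E\to E'$ of the path metrics, and by induction
over skeleta we can make them continuous with a uniformly bounded
change. Then $F_E$ is a proper homotopy equivalence of oriented planes.
We call its degree, $\pm1$, the \emph{degree} of $E$. The two ends of a
slab have the same degree.

\begin{proposition}\label{prop:rigid}
  In this situation:
  \begin{enumerate}
  \item $F$ preserves the colors of Seifert pieces, and all walls of a
    hyperbolic or white piece have the same degree.
  \item If $F$ is an orientation preserving homeomorphism, all walls
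    have degree $1$.
  \item If all walls have degree $1$, there is a bisimulation from
    $\Gamma(M)$ to $\Gamma(M')$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (1) For a hyperbolic piece $P$, let $g_P$ be the isometry given by
  (S). On each wall $E$ of $P$, the map $F_E$ is at bounded distance
  from an affine map with derivative $g_P\colon V_E\to V_{E'}$. So the
  degree of $E$ is the orientation sign of $g_P$. For a white piece,
  the maps $F_E$ extend to a proper map
  $(P,\partial P)\to(P',\partial P')$, of degree $d$ say. Taking
  boundaries in locally finite homology gives
  $\sum_E\deg(E)[E']=d[\partial P']$. So all the degrees equal $d$, and
  $P'$ has no free flat. The same applies to a quasi-inverse of $F$.

  (2) The maps $F|_E$ and $F_E$ are properly homotopic within a bounded
  neighborhood of $E'$. Take an interior arc $\gamma$ that crosses $E$
  once and ends in the two abutting pieces, far from $E$. The endpoints
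  of $F(\gamma)$ lie outside that neighborhood, on the corresponding
  sides of $E'$. So the intersection numbers satisfy
  $$\gamma\cdot E=F(\gamma)\cdot F(E)=\deg(E)\,F(\gamma)\cdot E'
  =\deg(E)\,\gamma\cdot E.$$

  (3) For hyperbolic $P$, the isometry $g_P$ is now an arrow. A Seifert
  piece $P$ is a product $\wt S\times\R$, where we scale $\R$ by the
  vector $1$. Each fiber is uniformly close to two distinct walls. In
  $P'$, the points within a given distance of two distinct walls are
  uniformly close to a single fiber. So $F$ takes fibers uniformly
  close to fibers. Since fibers are parallel, it induces one
  quasi-isometry $\theta_P$ of $\R$, up to bounded error. If $P$ abuts
  a hyperbolic piece, then $F$ is close to a rational affine map on the
  wall between them. So $\theta_P(t)=\lambda t+O(1)$ with
  $\lambda\in\Q^*$, and we put $g_P=\lambda$. Otherwise we put $g_P=1$
  or $-1$ according as $\theta_P$ preserves or exchanges the ends of
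  $\R$.

  The arrows $g_P$ give a bijection from the vectors of $\wt M$ to
  those of $\wt M'$. Consider a slab between pieces $P_1$ and $P_2$,
  with end $E$. If one piece is hyperbolic, both arrows act on their
  vectors in $V_E$ by the derivative of an affine map close to $F_E$,
  and this derivative is unique. If both are Seifert, $F_E$ is at
  bounded distance from $\theta_{P_1}\times\theta_{P_2}$ in the
  coordinates given by the two fibers. As it has degree $1$, positive
  pairs of vectors correspond to positive pairs. In both cases the
  bijection and its inverse preserve neighbors. Hence the $g_P$,
  composed with deck transformations, give a bisimulation.
\end{proof}

\begin{proof}[Proof of part \textup{(1)} of the Classification Theorem,
  and of part \textup{(2)} without black pieces]
  If $\Omega(M)\cong\Omega(M')$, Proposition \ref{prop:build} gives a
  bilipschitz homeomorphism. Conversely, given one, orient $M'$ so that
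  it preserves orientation. Proposition \ref{prop:rigid}(2),(3) and
  Theorem \ref{th:minimal} then give $\Omega(M)\cong\Omega(M')$.

  If $M$ has no black piece, put $\Omega^*(M):=\Omega(M)$. A
  quasi-isometry of the groups gives one of the universal covers. By
  Proposition \ref{prop:rigid}(1), $M'$ has no black piece and all
  walls have the same degree. This degree is $1$ for one orientation of
  $M'$, and we conclude as before. The converse follows from part (1).
\end{proof}

\begin{remark}\label{re:same}
  Take $M=M'$ and $\Omega=\Omega(M)$. The induction in Proposition
  \ref{prop:build} can start from any map provided by the Claim.
  Together with Proposition \ref{prop:rigid}, this shows that
  $\Omega(M)$ is the quotient of the tree of pieces by the orientation
  preserving bilipschitz homeomorphisms of $\wt M$, each vertex carrying
  the group induced by its stabilizer. This is the construction of the
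  minimal graph in \cite{BN2}, with orientations made explicit.
\end{remark}

\section{Adding black pieces}\label{sec:black}

The walls of a black piece can have different degrees. The example
below is the hyperbolic version of the square and granny knots.

\begin{example}\label{ex}
  Let $K$ be the knot $5_2$ and $N$ its exterior. The invariant trace
  field of $N$ is a non-real cubic field (see \cite{MR}), so $N$ is not
  arithmetic. As a subfield of $\C$, this field is an invariant of
  oriented commensurability, and reversing orientation conjugates it. A
  non-real field of odd degree is not closed under conjugation. So $N$
  and its mirror image $\overline N$ are not commensurable as oriented
  manifolds.

  Let $M$ and $M'$ be the exteriors of $K\#K$ and $K\#\overline K$.
  Each has one black piece and two hyperbolic pieces, and is good. Both
  groups are the amalgam of two copies of $\pi_1(N)$ along a meridian.
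  But the hyperbolic vertices of $\Omega(M)$ lie in one oriented
  commensurability class, and those of $\Omega(M')$ lie in two. By part
  (1) of the theorem, $\wt M$ and $\wt M'$ are not bilipschitz
  homeomorphic.
\end{example}

Suppose $M$ has a black piece, and let $\overline M$ be $M$ with the
opposite orientation. Form $\Gamma^*(M)$ from
$\Gamma(M)\sqcup\Gamma(\overline M)$ by identifying the two copies of
each black vertex, vector by vector. This is an H-graph, and we put
$\Omega^*(M):=\Omega(\Gamma^*(M))$. In the universal cover, every wall
and every non-black piece now has two \emph{copies}, one for each
orientation of $\wt M$. A vector of a black piece has neighbors across
both copies of each wall.

\begin{proof}[Proof of part \textup{(2)} of the Classification Theorem]
  Quasi-isometries and morphisms preserve colors, so it remains to
  treat the case that both manifolds have black pieces.

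  Given a quasi-isometry, send each copy of a wall $E$ to the copy of
  $E'$ for which the degree is $1$. By Proposition \ref{prop:rigid}(1),
  this also matches the copies of non-black pieces. The proof of
  Proposition \ref{prop:rigid}(3), which considers one slab at a time,
  gives a bisimulation from $\Gamma^*(M)$ to $\Gamma^*(M')$. So
  $\Omega^*(M)\cong\Omega^*(M')$.

  Conversely, suppose $\Gamma^*(M)$ and $\Gamma^*(M')$ map to the same
  H-graph. We repeat the proof of Proposition \ref{prop:build},
  allowing as a derivative any map that is admissible for some copies
  of the two walls. There are still finitely many. On a piece, we ask
  only for a Lipschitz map with a Lipschitz quasi-inverse that inverts
  it exactly on the walls. Such maps assemble as before into Lipschitz
  maps $\wt M\to\wt M'$ and $\wt M'\to\wt M$ that are quasi-inverse. So
  it suffices to prove the Claim in this form. For non-black pieces the
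  earlier proof applies to the relevant copies.

  For black pieces $P$ and $P'$, define labels and vectors $h$ as
  before on both copies of every wall. The earlier argument shows that
  the same labels occur for $P$ and $P'$. These data descend to a
  compact product quotient of $P$ with base of genus at least $2$. That
  quotient has a double cover $S\times S^1$ in which each boundary torus
  has two preimages. For each non-free torus, select one copy of the
  walls over the first preimage and the other copy over the second. Do
  the same for $P'$. Every label survives, and if $a$ is prescribed we
  can select the copies for which it is admissible. We now have
  markings, except that $(f,h)$ is negative on some boundary tori.

  We correct this by flips, as in Johannson \cite{Joh}. Since $S$ has a
  free boundary circle, it has a Lipschitz deformation retraction $r$
  onto a graph made of loops at a base point and the non-free boundary
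  circles, each joined to the base point by an arc. Let $\tau$ be the
  involution of this graph that reflects the circles where $(f,h)$ is
  negative. Then $(\tau r)^2=r$, which is homotopic to the identity
  relative to the graph. So $\tau r\times\mathrm{id}$ lifts to a
  Lipschitz map $\rho\colon P\to P$, and another lift is a
  quasi-inverse that inverts $\rho$ on the walls. The map $\rho$
  permutes the walls affinely, fixes $f$, and makes all the bases
  $(f,h)$ positive. Define $\rho'$ likewise. Transport the data on the
  walls by $\rho$ and $\rho'$, mark the free flats as before, and let
  $\Phi$ be given by Proposition \ref{prop:seifert}. The required map
  is $\Phi\circ\rho$ followed by the quasi-inverse of $\rho'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN1} J.~A. Behrstock and W.~D. Neumann, \emph{Quasi-isometric
    classification of graph manifold groups}, Duke Math. J. \textbf{141}
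  (2008), 217--240.

\bibitem{BN2} J.~A. Behrstock and W.~D. Neumann, \emph{Quasi-isometric
    classification of non-geometric $3$-manifold groups}, J. Reine
  Angew. Math. \textbf{669} (2012), 101--120. We refer to the version
  arXiv:1001.0212.

\bibitem{BW} J.~Block and S.~Weinberger, \emph{Aperiodic tilings,
    positive scalar curvature, and amenability of spaces}, J. Amer.
  Math. Soc. \textbf{5} (1992), 907--918.

\bibitem{CM} C.~H. Cashen and A.~Martin, \emph{Quasi-isometries between
    groups with two-ended splittings}, Math. Proc. Cambridge Philos.
  Soc. \textbf{162} (2017), 249--291.

\bibitem{Joh} K.~Johannson, \emph{Homotopy equivalences of
    $3$-manifolds with boundaries}, Lecture Notes in Math. 761,
  Springer, 1979.

\bibitem{KL1} M.~Kapovich and B.~Leeb, \emph{Quasi-isometries preserve
    the geometric decomposition of Haken manifolds}, Invent. Math.
  \textbf{128} (1997), 393--416.

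\bibitem{KL2} M.~Kapovich and B.~Leeb, \emph{$3$-manifold groups and
    nonpositive curvature}, Geom. Funct. Anal. \textbf{8} (1998),
  841--852.

\bibitem{MR} C.~Maclachlan and A.~W. Reid, \emph{The arithmetic of
    hyperbolic $3$-manifolds}, Graduate Texts in Math. 219, Springer,
  2003.

\bibitem{Mar} G.~A. Margulis, \emph{Discrete subgroups of semisimple
    Lie groups}, Springer, 1991.

\bibitem{Mil} R.~Milner, \emph{Communication and concurrency},
  Prentice Hall, 1989.

\bibitem{Pap} P.~Papasoglu, \emph{Homogeneous trees are bilipschitz
    equivalent}, Geom. Dedicata \textbf{54} (1995), 301--306.

\bibitem{Sch} R.~E. Schwartz, \emph{The quasi-isometry classification
    of rank one lattices}, Publ. Math. Inst. Hautes \'Etudes Sci.
  \textbf{82} (1995), 133--168.

\bibitem{Why} K.~Whyte, \emph{Amenability, bilipschitz equivalence, and
    the von Neumann conjecture}, Duke Math. J. \textbf{99} (1999),
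  93--112.

\end{thebibliography}
\end{document}
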